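\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Reducibility with perturbations of order less than one]{Reducibility of the relativistic Schr\"odinger equation on Zoll manifolds with perturbations of any order less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
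\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that the relativistic Schr\"odinger equation on the circle, and on every Zoll manifold, is reducible for most frequencies under small time quasi-periodic perturbations of any order $\rho<1$. For time periodic perturbations of arbitrary size, reducibility holds for almost every frequency. The range $\rho<1$ is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the forced relativistic Schr\"odinger equation
\begin{equation}\label{eq1}
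\ii\partial_t u=(-\Delta_g+\mathfrak m^2)^{\frac12}u+\varepsilon\cW(\omega t)u,\qquad x\in \mathrm M,\quad t\in\R .
\end{equation}
Here $(\mathrm M,g)$ is a Zoll manifold of dimension $n\ge1$, that is, a compact connected Riemannian manifold whose geodesics are all closed with minimal period $2\pi$. The basic examples are $\T=\R/2\pi\Z$ and the spheres $\mathbb S^n$. The mass $\mathfrak m\ge0$ is arbitrary, $\cW(\theta)$ is a symmetric pseudo-differential operator of order $\rho$ depending smoothly on $\theta\in\T^d$, and $\omega\in\Omega=[1,2]^d$. We ask for which $\rho$ one can make \eqref{eq1} autonomous and diagonal by a quasi-periodic change of variables that is bounded on the Sobolev spaces.

For bounded perturbations of Schr\"odinger operators, reducibility is known in many situations, including some in higher dimension, see \cite{EK,GP,Wang}. For unbounded perturbations the theory starts with Bambusi--Graffi \cite{BG} and Liu--Yuan \cite{LY}. Baldi--Berti--Montalto \cite{BBM} went further by lowering the order of the perturbation before the KAM iteration. This strategy has been applied to quantum oscillators \cite{Bam}, to transport equations \cite{BLM}, and to the non-relativistic Schr\"odinger equation on spheres and Zoll manifolds with perturbations of order at most $\frac12$ \cite{FG,FGN}.

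The closest earlier work is that of Sun--Li \cite{SL}. They proved reducibility of \eqref{eq1} for $\mathrm M=\T$, $\rho=\frac12$, $\mathfrak m\le\frac14$, small $\varepsilon$, and $\omega$ in a set of asymptotically full measure. They assume that the space-time average of the symbol is $a\langle j\rangle^{1/2}+O(1)$, or else they use the length of the circle as an extra parameter. They also indicate extensions to perturbations of order $0$ on Zoll manifolds and to a special class of order $\frac12$ on $\mathbb S^2$. Later, Berti--Feola--Procesi--Terracina \cite{BFPT} reduced the Klein--Gordon equation on $\T$ with small differential perturbations of maximal order, under parity and reversibility assumptions. Their argument straightens the two characteristic directions of the one-dimensional equation.

We prove reducibility of \eqref{eq1} for \emph{every} $\rho<1$ and on \emph{every} Zoll manifold, with no condition on the mass, on the average of the symbol, or on its parity. Inside a fixed Diophantine class only a null set of frequencies is lost. When $d=1$, the coupling $\varepsilon$ need not be small. We also construct a perturbation of order $1$ on $\T$ for which reducibility fails for all $\varepsilon\neq0$ and all $\omega$.

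The usual scheme meets two obstacles in this generality. After the regularization, the eigenvalues near $\lambda$ spread over an interval of length about $\varepsilon\lambda^\rho$, so different clusters overlap. Moreover, their derivatives in $\omega$ can be as large as $\varepsilon^2\lambda^{2\rho-1}$. For $\rho>\frac12$ this destroys the transversality on which the second Melnikov conditions rest. We therefore impose no Melnikov conditions on the normal form, and we never differentiate it in $\omega$.

The proof has three steps. First we make the time dependent part smoothing, by the method of Bambusi--Gr\'ebert--Maspero--Robert \cite{BGMR2}. Then we prove almost reducibility for every Diophantine frequency, removing resonances by rotations. This device is due to Moser--P\"oschel \cite{MP} and Eliasson \cite{E92,E01}; see \cite{Kri} for full measure reducibility in compact groups and \cite{Ewave} for the wave equation. We use a version whose losses are polynomial in the dimension. The last step is the main new point. We select $\omega$ by means of finite truncations of the \emph{original} Floquet operator, which are affine in $\omega$. An approximate Floquet solution at a high energy $\lambda$ has time frequencies $|\ell|\lesssim\lambda^\rho$, so this selection excludes the resonances with $|\ell|\gg\lambda^\rho$. The remaining resonances may occur, but they are too short to change the order of magnitude of the energy. This step borrows ideas from localization theory: the study of Floquet operators on the frequency lattice \cite{BW,Wang}, eigenvalue variation \cite{BB}, and centers of localization and two-point bounds for eigenfunctions \cite{DJLS,GK}.

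\begin{rem}
For \eqref{eq1} with classical symbols of order $\rho<1$ and Diophantine $\omega$, it was shown in \cite{BGMR2} that the Sobolev norms grow at most like $\langle t\rangle^\epsilon$ for every $\epsilon>0$. For resonant $\omega$ they can grow polynomially \cite{Mas}. We replace $\langle t\rangle^\epsilon$ by a constant for almost every Diophantine $\omega$, provided that $d=1$ or that $\varepsilon$ is small in terms of the Diophantine constant.
\end{rem}

\begin{rem}
The same proof applies to the harmonic oscillator
\begin{equation}\label{eq2}
\ii\partial_tu=\Big(-\Delta+\sum_{j=1}^n\nu_j^2x_j^2\Big)u+\varepsilon\cW(\omega t)u,\qquad x\in\R^n,
\end{equation}
with arbitrary $\nu_j>0$ and any subquadratic perturbation in the Shubin classes. For $n\ge2$, the reducibility results we know of concern bounded potentials with equal $\nu_j$, as in \cite{GP,LW}, or polynomials of degree at most two, as in \cite{BGMR1}. The case of more general unbounded perturbations was left open in \cite{BGMR1,LW}.
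\end{rem}

Section 2 contains the definitions and the statements. Section 3 sets up the matrix notation and a boundedness criterion. The order of the perturbation is lowered in Section 4, and the resulting operator is diagonalized in Section 5. In Section 6 we conclude the proof and construct the example of order one. Appendix A lists the changes needed for \eqref{eq2}, and Appendix B contains two technical lemmas.

Notations: $\N=\{1,2,\dots\}$, $|\cdot|$ is the Euclidean norm, $\langle\ell\rangle=\max\{1,|\ell|\}$, and $|\beta|$ is the length of a multi-index $\beta$. The torus $\T^d$ carries the normalized measure, $\hat f(\ell)$ is the Fourier coefficient in $\theta$, and $L=-\ii\partial_\theta$. A norm without subscript is an $L^2$ norm or an operator norm on $L^2$. We write $O(R^{-\infty})$ for a quantity bounded by $C_pR^{-p}$ for every $p$.

\section{Main results}

\subsection{Function spaces and pseudo-differential operators}

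Let $H_0=(-\Delta_g+\mathfrak m^2)^{1/2}$. Fix an orthonormal basis $(\varphi_j)_{j\in\N}$ of $L^2(\mathrm M)$ with $H_0\varphi_j=\lambda_j\varphi_j$ and $\lambda_1\le\lambda_2\le\cdots$. By Weyl's law,
\begin{equation}\label{weyl}
\#\{j:\lambda_j\le J\}\le CJ^n,\qquad J\ge1 .
\end{equation}
For $r\in\R$ the Sobolev space $\HH^r$ has the norm $\|u\|_r=\|(1+H_0)^ru\|$, and $\HH^\infty=\bigcap_r\HH^r$.

\begin{defn}
$OPS^m$ is the Fr\'echet space of pseudo-differential operators on $\mathrm M$ whose local symbols satisfy $|\partial_x^\beta\partial_\xi^{\beta'}a(x,\xi)|\le C_{\beta,\beta'}\langle\xi\rangle^{m-|\beta'|}$. We put $\cA^m=C^\infty(\T^d,OPS^m)$.
\end{defn}

On $\T$ this is the class defined by difference operators in \cite{SL}, see \cite{RT}. We use the following standard facts.

\textbf{(P1)} (\cite[Section 18.1]{Hor}) $OPS^m$ embeds continuously in $\cL(\HH^{r+m},\HH^r)$ for all $r$. The adjoint is continuous on $OPS^m$. The product and the commutator are continuous from $OPS^m\times OPS^{m'}$ to $OPS^{m+m'}$ and to $OPS^{m+m'-1}$, respectively.

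\textbf{(P2)} (\cite[Proposition 18.1.3]{Hor}) If $X_j\in\cA^{m_j}$, $j\ge0$, and $m_j\downarrow-\infty$, there is $X$ with $X-\sum_{i<j}X_i\in\cA^{m_j}$ for all $j$. The cut-offs in the construction depend only on bounds for the seminorms of the $X_j$, and hence so do the bounds for these differences. If the $X_j$ do not depend on $\theta$, neither does $X$.

\textbf{(P3)} (\cite{CdV} and Egorov's theorem \cite[Chapter VIII]{Tay}) There is a self-adjoint $\cK\in OPS^1$ with $\spec\cK\subset\Z$ and $H_0-\cK\in OPS^0$. The map $X\mapsto(\kappa\mapsto e^{\ii\kappa\cK}Xe^{-\ii\kappa\cK})$ is continuous from $OPS^m$ to $C^\infty(\T,OPS^m)$. On $\T$ one takes $\cK=(-\partial_{xx})^{1/2}$.

\textbf{(P4)} (\cite[Section 23.1]{Hor}, \cite{MR}) If $X(t)\in OPS^1$ is symmetric and smooth in $t$, then $\ii\partial_tu=X(t)u$ has a unique propagator. It is unitary on $L^2$ and bounded on each $\HH^r$, uniformly for bounded times and for $X(t)$ in a bounded subset of $OPS^1$.

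We denote by $\cS(t)$ the propagator of \eqref{eq1} from time $0$ to time $t$.

\begin{defn}
Let $\sigma\ge0$. A family of operators $\Psi(\theta)$ is \emph{of type $\sigma$} if $\Psi(\cdot)u\in C^\infty(\T^d,\HH^\infty)$ for all $u\in\HH^\infty$, and
\[
\sup_{\theta\in\T^d}\|\partial_\theta^\beta\Psi(\theta)\|_{\cL(\HH^{r+\sigma|\beta|},\HH^r)}<\infty\qquad\text{for all }r\in\R\text{ and all }\beta .
\]
\end{defn}

Such a family is uniformly bounded on every $\HH^r$. By the Leibniz rule, a product of families of type $\sigma$ is of type $\sigma$.

\subsection{Main results}

Our only assumption on the perturbation is the following.

\textbf{(C)}: $\cW\in C^\infty(\T^d,OPS^\rho)$ for some $\rho\in(0,1)$, and $\cW(\theta)$ is symmetric for every $\theta$.

Perturbations of order $\le0$ are included, since the classes increase with the order. For $\gamma\in(0,1)$ and $\tau=d+2$ define the closed set
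\begin{equation}\label{dioph}
\Omega_\gamma=\Big\{\omega\in\Omega:\ |\omega\cdot\ell+k|\ge\frac{\gamma}{(|\ell|+|k|)^{\tau}}\quad\forall\,\ell\in\Z^d\setminus\{0\},\ k\in\Z\Big\}.
\end{equation}
Each pair $(\ell,k)$ removes a set of measure at most $C\gamma(|\ell|+|k|)^{-\tau}$, so $\meas(\Omega\setminus\Omega_\gamma)\le C\gamma$.

\begin{thm}\label{THM1}
Let $\mathrm M$ be a Zoll manifold, let $\mathfrak m\ge0$, and assume \textbf{(C)}.

\textbf{I:} For every $\gamma\in(0,1)$ there is $\varepsilon_*>0$ such that the following holds for every $|\varepsilon|\le\varepsilon_*$ and almost every $\omega\in\Omega_\gamma$. There are unitary operators $\cU(\theta)$ on $L^2(\mathrm M)$ and real numbers $\mu_j$ such that $u=\cU(\omega t)v$ transforms \eqref{eq1} into
\[
\ii\partial_tv=\mathbf H^\infty v,\qquad \mathbf H^\infty\varphi_j=\mu_j\varphi_j ,
\]
in the sense that
\begin{equation}\label{floq}
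\cS(t)=\cU(\omega t)\,e^{-\ii t\mathbf H^\infty}\,\cU(0)^{-1}.
\end{equation}
For every $\sigma\in(\rho,1)$ the families $\cU^{\pm1}$ are of type $\sigma$, and $|\mu_j-\lambda_j|\le C_\sigma(1+\lambda_j)^\sigma$.

\textbf{II:} If $d=1$, the same conclusion holds for every $\varepsilon\in\R$ and almost every $\omega\in\Omega$.
\end{thm}

The exceptional null set may depend on $\varepsilon$. The same $\varepsilon_*$, the same frequencies and the same $\cU$ serve for all Sobolev indices. Since $e^{-\ii t\mathbf H^\infty}$ is an isometry of each $\HH^r$, formula \eqref{floq} gives the following.

\begin{cor}\label{cor1}
For $\varepsilon,\omega$ as in Theorem \ref{THM1} and every $r\in\R$, there is $C_r>0$ such that all solutions of \eqref{eq1} with $u(0)\in\HH^r$ satisfy
\[
C_r^{-1}\|u(0)\|_r\le\|u(t)\|_r\le C_r\|u(0)\|_r,\qquad t\in\R .
\]
\end{cor}

\begin{rem}
For each $\alpha\in(0,1)$ the proof gives a closed subset of $\Omega_\gamma$, with complement in $\Omega$ of measure at most $C(\gamma+\alpha)$, on which the conclusion holds with uniform constants. Letting $\gamma=\alpha$ tend to $0$ slowly with $\varepsilon$, one obtains a closed set of asymptotically full measure, as in \cite{SL}. We do not claim that $\cU$ is close to the identity.
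\end{rem}

The condition $\rho<1$ cannot be relaxed, even on the circle and for periodic forcing.

\begin{thm}\label{THM2}
Let $\mathrm M=\T$. There is a symmetric $\cW\in C^\infty(\T^d,OPS^1)$, depending only on $\theta_1$, with the following property. For every $\mathfrak m\ge0$, every $\varepsilon\ne0$ and every $\omega\in\Omega$ there is $c_*>0$ such that
\[
\|\cS(t)\|_{\cL(\HH^r)}\ge e^{c_*rt}\qquad\text{for all }r>0,\ t>0 .
\]
In particular, \eqref{eq1} has unbounded solutions in each $\HH^r$, $r>0$, and \eqref{floq} cannot hold with $\cU^{\pm1}$ uniformly bounded on $\HH^r$.
\end{thm}

The symbol in this example has no homogeneous principal part. Perturbations of maximal order with classical symbols, such as those of \cite{BFPT}, are not covered by either theorem.

\begin{thm}\label{THM3}
Let $\nu_1,\dots,\nu_n>0$ and $\rho\in(0,1)$. Let $\cW(\theta)$ be the Weyl quantization of a real symbol with
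\[
|\partial_\theta^\beta\partial_{x,\xi}^{\beta'}w(\theta,x,\xi)|\le C_{\beta,\beta'}(1+|x|^2+|\xi|^2)^{\rho-|\beta'|/2}.
\]
Then Theorem \ref{THM1} and Corollary \ref{cor1} hold for \eqref{eq2}, with $H_0=-\Delta+\sum_j\nu_j^2x_j^2$ and with $\Omega_\gamma$ defined by \eqref{dioph2}.
\end{thm}

\section{Matrix representation of linear operators}

\begin{defn}
A self-adjoint operator $A\ge1$ on $L^2(\mathrm M)$ is \emph{admissible} if its powers define the scale $\HH^r$, with $\|A^ru\|$ equivalent to $\|u\|_r$ for every $r\in\R$.
\end{defn}

For admissible $A$ we fix an orthonormal basis $(e_j)_{j\in\N}$ with $Ae_j=a_je_j$ and $1\le a_1\le a_2\le\cdots$. Let $\Pi_J$ be the orthogonal projection onto $E_J=\mathrm{span}\{e_j:a_j\le J\}$. The min-max principle and \eqref{weyl} give
\begin{equation}\label{count}
C^{-1}a_j\le1+\lambda_j\le Ca_j,\qquad\dim E_J\le CJ^n .
\end{equation}
For a family of bounded operators $F(\theta)$ we write $\hat F_{ij}(\ell)=\langle\hat F(\ell)e_j,e_i\rangle$ and
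\[
|F|_h=\sum_{\ell\in\Z^d}\|\hat F(\ell)\|e^{h|\ell|},\qquad h\ge0 .
\]
This norm is submultiplicative and invariant under adjoints, and it dominates $\sup_\theta\|F(\theta)\|$.

In the following spaces one derivative in $\theta$ counts as $\rho$ derivatives in $x$.

\begin{defn}
For an integer $s\ge0$, $X^s$ is the subspace of $X^0=L^2(\T^d\times\mathrm M)$ with the norm
\[
\|f\|_{X^s}^2=\sum_{\ell,j}\big(|\ell|+(1+\lambda_j)^\rho\big)^{2s}|\langle\hat f(\ell),\varphi_j\rangle|^2 .
\]
We put $X^\infty=\bigcap_sX^s=C^\infty(\T^d,\HH^\infty)$.
\end{defn}

\begin{rem}\label{remX}
An equivalent norm is $\sum_{|\beta|\le s}\|\partial_\theta^\beta f\|_{L^2(\T^d,\HH^{\rho(s-|\beta|)})}$. Hence, by the Leibniz rule, a family of type $\rho$ acts boundedly on every $X^s$.
\end{rem}

\begin{lem}\label{bounded}
Let $A$ be admissible, $\sigma\in(0,1)$ and $C_*\ge1$. Let $\Psi(\theta)$ be a strongly continuous family of unitary operators such that, for every $p$,
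\begin{equation}\label{offdiag}
|\hat\Psi_{ij}(\ell)|\le C_p\big(|\ell|+|a_i-a_j|\big)^{-p}\quad\text{whenever}\quad|\ell|+|a_i-a_j|\ge C_*a_j^\sigma .
\end{equation}
Then $\Psi$ and $\Psi^{-1}$ are of type $\sigma$.
\end{lem}

\begin{proof}
Let $Q_q$, $q\ge0$, be the spectral projection of $A$ on $[2^q,2^{q+1})$. Put $\Psi_{q'q}=Q_{q'}\Psi Q_q$ and $\bar q=\max\{q,q'\}$. This block has at most $C2^{n\bar q}$ rows and columns, and its entries are smooth by \eqref{offdiag}.

If $|q-q'|\ge2$, then $|a_i-a_j|\ge2^{\bar q-1}$ in the block. So \eqref{offdiag} applies unless both $\bar q$ and $|\ell|$ are bounded by a constant, and in that case we use $|\hat\Psi_{ij}(\ell)|\le1$. Thus
\begin{equation}\label{far}
\sup_\theta\|\partial_\theta^\beta\Psi_{q'q}\|\le C_{\beta,p}2^{-p\bar q}\qquad\text{for all }p .
\end{equation}

If $|q-q'|\le1$, let $T=C_*2^{\sigma(q+1)}$ and take $\chi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. By Poisson summation, $\partial_\theta^\beta\chi(L/T)$ is the convolution with a kernel of $L^1$ norm at most $C_\beta T^{|\beta|}$. Since $\|\Psi_{q'q}(\theta)\|\le1$, we get $\|\partial_\theta^\beta\chi(L/T)\Psi_{q'q}\|\le C_\beta T^{|\beta|}$. The remaining part $(1-\chi(L/T))\Psi_{q'q}$ contains only modes $|\ell|\ge T$, so all its derivatives are $O(T^{-\infty})$ by \eqref{offdiag}. Thus
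\begin{equation}\label{near}
\sup_\theta\|\partial_\theta^\beta\Psi_{q'q}\|\le C_\beta2^{\sigma|\beta|\bar q}.
\end{equation}

Since $\|u\|_r^2$ is equivalent to $\sum_q2^{2rq}\|Q_qu\|^2$, the bounds \eqref{far} and \eqref{near} give the required estimates. For $u\in\HH^\infty$ they also give the uniform convergence of $\sum_{q,q'}\partial_\theta^\beta\Psi_{q'q}u$ in each $\HH^r$, hence smoothness. Both bounds are preserved by taking adjoints, so the same holds for $\Psi^{-1}=\Psi^*$.
\end{proof}

\section{Reduction of the order of perturbations}

In Sections 4 and 5 we assume \textbf{(C)}, $|\varepsilon|\le1$ and, except in the measure estimate, $\omega\in\Omega_\gamma$. Constants may depend on $H_0,\cW,d,\rho,\gamma$ and on the indices of the norms involved, but not on $\omega$ or $\varepsilon$. The Floquet operator of \eqref{eq1} is
\[
\cF=\omega\cdot L+H_0+\varepsilon\cW(\theta),
\]
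acting on $X^\infty$. The construction in this section is that of \cite{BGMR2}, summed to infinite order.

\begin{lem}\label{hom}
For every symmetric $X\in\cA^m$ there is a symmetric $B\in\cA^m$ with
\[
\omega\cdot\partial_\theta B+\ii[\cK,B]=X-\hat X(0).
\]
Each seminorm of $B$ is bounded by $\gamma^{-1}$ times a continuous seminorm of $X$.
\end{lem}

\begin{proof}
By \textbf{(P3)} we can expand
\[
e^{\ii\kappa\cK}X(\theta)e^{-\ii\kappa\cK}=\sum_{(\ell,k)\in\Z^{d+1}}X_{\ell,k}e^{\ii(\ell\cdot\theta+k\kappa)},
\]
where the $X_{\ell,k}$ decay faster than any power in every seminorm of $OPS^m$. Differentiating in $\kappa$ gives $[\cK,X_{\ell,k}]=kX_{\ell,k}$, and symmetry gives $X_{\ell,k}^*=X_{-\ell,-k}$. By \eqref{dioph}, the series
\[
B(\theta)=\sum_{\ell\ne0}\sum_k\frac{X_{\ell,k}}{\ii(\omega\cdot\ell+k)}e^{\ii\ell\cdot\theta}
\]
converges in $\cA^m$ and has the stated properties.
\end{proof}

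\begin{thm}\label{reg}
There are a unitary family $\Phi(\theta)$ with $\Phi^{\pm1}$ of type $\rho$, a symmetric $Z\in OPS^\rho$ independent of $\theta$, and a symmetric family $\mathcal R(\theta)$, such that
\[
\Phi^*\cF\Phi=\omega\cdot L+H_0+\varepsilon Z+\varepsilon\mathcal R(\theta)\qquad\text{on }X^\infty,
\]
and $\mathcal R\in C^\infty(\T^d,\cL(\HH^{-p},\HH^p))$ for every $p$. All bounds are uniform in $\omega\in\Omega_\gamma$ and $|\varepsilon|\le1$.
\end{thm}

\begin{proof}
We look for $\Phi=e^{-\ii\varepsilon B}$ with $B\in\cA^\rho$ symmetric. Then $\Phi^{\pm1}$ are of type $\rho$ by Lemma \ref{flow}. Put $\ad_BX=\ii[B,X]$ and $Y(B)=\omega\cdot\partial_\theta B+\ii[H_0,B]\in\cA^\rho$. Differentiating $e^{\ii s\varepsilon B}(\omega\cdot L+H_0)e^{-\ii s\varepsilon B}$ in $s$, we find $\Phi^*\cF\Phi=\omega\cdot L+H_0+\varepsilon V(B)$, where
\[
V(B)=e^{\ii\varepsilon B}\cW e^{-\ii\varepsilon B}-\int_0^1e^{\ii s\varepsilon B}Y(B)e^{-\ii s\varepsilon B}ds .
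\]
Let $\rho_j=\rho-j(1-\rho)$, and consider the Taylor polynomials
\[
V_j(B)=\sum_{q=0}^j\varepsilon^q\ad_B^q\Big(\frac{\cW}{q!}-\frac{Y(B)}{(q+1)!}\Big).
\]
By \textbf{(P1)} the term of index $q$ is a symmetric element of $\cA^{\rho_q}$. If $B'\in\cA^{\rho_j}$, then
\begin{equation}\label{lin}
V_j(B+B')-V_j(B)+\omega\cdot\partial_\theta B'+\ii[\cK,B']\in\cA^{\rho_{j+1}} .
\end{equation}
Indeed, $[H_0-\cK,B']$ has order $\rho_j-1\le\rho_{j+1}$, and a term with $q\ge1$ that contains $B'$ has order at most $\rho_j-q(1-\rho)$.

We construct symmetric $B_j\in\cA^{\rho_j}$ and $Z_j\in OPS^{\rho_j}$ inductively, so that
\[
X_j:=V_j\Big(\sum_{i<j}B_i\Big)-\sum_{i<j}Z_i\in\cA^{\rho_j}.
\]
This holds for $j=0$, with $X_0=\cW$. Given $X_j$, let $Z_j=\hat X_j(0)$, and let $B_j$ be given by Lemma \ref{hom} with $X=X_j$. Since $V_{j+1}-V_j$ takes values in $\cA^{\rho_{j+1}}$, \eqref{lin} gives $X_{j+1}\in\cA^{\rho_{j+1}}$.

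Let $B$ and $Z$ be asymptotic sums of the $B_j$ and the $Z_j$ as in \textbf{(P2)}, replaced by their symmetric parts. By \eqref{lin} again, $V_j(B)-Z\in\cA^{\rho_j}$ for every $j$. By Taylor's formula, $V(B)-V_j(B)$ is a sum of two integrals over $s\in[0,1]$, with bounded scalar weights, of $e^{\ii s\varepsilon B}Xe^{-\ii s\varepsilon B}$. Here $X$ is $\ad_B^{j+1}\cW$ or $\ad_B^{j+1}Y(B)$, so $X\in\cA^{\rho_{j+1}}$. Hence, by Lemma \ref{flow}, the operator $\mathcal R=V(B)-Z$ satisfies
\[
\sup_\theta\|\partial_\theta^\beta\mathcal R\|_{\cL(\HH^{r+\rho_j+\rho|\beta|},\HH^r)}\le C_{r,\beta,j}
\]
for all $r,\beta,j$. Since $\rho_j\to-\infty$, the theorem follows. The frequency entered the estimates only through \eqref{dioph} and $|\omega|\le2\sqrt d$, which gives the uniformity.
\end{proof}

\section{KAM reducibility}

\subsection{The reducibility theorem}

By Lemma \ref{adm} there is a constant $c_0$ such that $A=H_0+\varepsilon Z+c_0$ is admissible. From now on $e_j,a_j,E_J,\Pi_J$ refer to this operator. With $P=\varepsilon\mathcal R$ we set
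\begin{equation}\label{G}
\cG=\omega\cdot L+A+P(\theta),\qquad\text{so that}\quad\cG=\Phi^*(\cF+c_0)\Phi\ \text{ on }X^\infty .
\end{equation}
Lemma \ref{adm} and Theorem \ref{reg} give the following properties.

\textbf{(A1)} $A$ is admissible with uniform constants, and $|a_j-\lambda_j|\le C(1+\lambda_j)^\rho$.

\textbf{(A2)} $P(\theta)$ is symmetric, and $\|A^p\hat P(\ell)A^p\|\le C_p|\varepsilon|\langle\ell\rangle^{-p}$ for every $p\ge0$.

The operator $\cG$ is a bounded symmetric perturbation of a real diagonal operator, so it is self-adjoint on $X^0$. With $s_0=\lceil1/\rho\rceil$, both $\cF$ and $\cG$ are bounded from $X^{s+s_0}$ to $X^s$. Moreover,
\begin{equation}\label{cov}
e^{-\ii k\cdot\theta}\,\cG\,e^{\ii k\cdot\theta}=\cG+\omega\cdot k,\qquad k\in\Z^d .
\end{equation}

The non-resonance condition is expressed through $\cF$ and not through $\cG$. For $k\in\Z^d\setminus\{0\}$ let $\Gamma_k$ be the orthogonal projection of $X^0$ onto
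\[
\mathrm{span}\big\{e^{\ii\ell\cdot\theta}\varphi_j:\ |\ell|+(1+\lambda_j)^\rho\le|k|/4\big\}.
\]
Let $\cF_k(\omega)$ be the Hermitian matrix $\Gamma_k\cF\Gamma_k$ on this space; its spectrum is empty if the space is trivial. With $\tau_1=3d+2n/\rho$ and $\alpha\in(0,1)$, define
\begin{equation}\label{Ealpha}
\cE_\alpha=\Big\{\omega\in\Omega:\ |z-z'-\omega\cdot k|\ge\frac{\alpha}{|k|^{\tau_1}}\quad\forall\,k\ne0,\ \ z,z'\in\spec\cF_k(\omega)\Big\}.
\end{equation}

\begin{thm}[The Reducibility Theorem]\label{red}
There is $\varepsilon_*=\varepsilon_*(\gamma)\in(0,1]$, equal to $1$ if $d=1$, with the following property. Let $|\varepsilon|\le\varepsilon_*$, $\alpha\in(0,1)$ and $\omega\in\Omega_\gamma\cap\cE_\alpha$. Then there are a unitary family $\Psi(\theta)$ and real numbers $\tilde\mu_j$ such that
\[
\cG(\Psi e_j)=\tilde\mu_j\Psi e_j,\qquad j\in\N .
\]
For every $\sigma\in(\rho,1)$ the families $\Psi^{\pm1}$ are of type $\sigma$, and $|\tilde\mu_j-a_j|\le C_{\sigma,\alpha}a_j^\sigma$.
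\end{thm}

It is essential that $\varepsilon_*$ does not depend on $\alpha$.

\subsection{The homological equation}

The next lemma is one KAM step in finite dimension. It assumes nothing about the constant matrix $\Lambda$, not even a bound on its norm. Put $b=2\tau+2$.

\begin{lem}\label{step}
There is $N_*=N_*(\gamma)$ such that the following holds for $N\ge N_*$ and $N_+=N^{3/2}$. Let $\Lambda$ and $F(\theta)$ be Hermitian operators on a space of dimension $D\le N^{1/4}$, with $\eta:=|F|_{1/N}\le N^{-b}$. Then there are a unitary family $Y(\theta)$ and Hermitian $\Lambda_+$, $F_+(\theta)$ such that
\[
Y^*(\omega\cdot L+\Lambda+F)Y=\omega\cdot L+\Lambda_++F_+,
\]
\[
|Y|_{1/N_+}\le N^{1/2}-1,\qquad|F_+|_{1/N_+}\le N^b\eta\big(\eta+e^{-N^{1/4}}\big).
\]
\end{lem}

\begin{proof}
We work in an orthonormal basis in which $\Lambda=\diag(\Lambda_1,\dots,\Lambda_D)$. Let $T=N^{5/4}$ and $\delta=\gamma N_+^{-\tau}N^{-1/4}$. Call $(i,j,\ell)$ \emph{resonant} if
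\[
|\ell|\le T\quad\text{and}\quad|\omega\cdot\ell+\Lambda_i-\Lambda_j|<\delta .
\]
Then $(j,i,-\ell)$ is resonant too. We claim that there are $m_1,\dots,m_D\in\Z^d$ with
\begin{equation}\label{labels}
|m_i|\le N_+,\qquad\ell=m_i-m_j\ \text{ for every resonant }(i,j,\ell).
\end{equation}
Join two indices $i\ne j$ if some $(i,j,\ell)$ is resonant. Choose a rooted spanning tree in each component of this graph, and one resonant triple for each tree edge. Put $m_i=0$ at the roots, and define the other $m_i$ by requiring $m_i-m_j=\ell$ for the chosen triples. Then $|m_i|\le DT\le N_+$. If $(i,j,\ell)$ is any resonant triple, then $i$ and $j$ are joined by a tree path with at most $D-1$ edges. Summing along the path gives
\[
|m_i-m_j|\le(D-1)T,\qquad|\omega\cdot(m_i-m_j)+\Lambda_i-\Lambda_j|\le(D-1)\delta .
\]
So $\ell'=\ell-m_i+m_j$ satisfies $|\ell'|\le N_+$ and $|\omega\cdot\ell'|<D\delta\le\gamma N_+^{-\tau}$. By \eqref{dioph}, $\ell'=0$, which proves \eqref{labels}.

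Write $F=F^{\rm r}+F^{\rm nr}+F^{\rm t}$. Here $F^{\rm r}$ contains the resonant coefficients $\hat F_{ij}(\ell)$, $F^{\rm nr}$ the other coefficients with $|\ell|\le T$, and $F^{\rm t}$ those with $|\ell|>T$. All three are Hermitian. The homological equation
\[
\omega\cdot\partial_\theta G+\ii[\Lambda,G]=F^{\rm nr}
\]
has a Hermitian solution, with $\hat G_{ij}(\ell)=-\ii\hat F_{ij}(\ell)/(\omega\cdot\ell+\Lambda_i-\Lambda_j)$ on the non-resonant triples with $|\ell|\le T$, and zero elsewhere. Comparing the operator and Hilbert--Schmidt norms, we get for large $N_*$
\[
|F^{\rm nr}|_{1/N}\le\sqrt D\,\eta,\qquad|G|_{1/N}\le\sqrt D\,\delta^{-1}\eta\le1 .
\]
We have $e^{\ii G}(\omega\cdot L+\Lambda+F)e^{-\ii G}=\omega\cdot L+\Lambda+F^{\rm r}+F'$, where
\[
F'=F^{\rm t}+\big(e^{\ii G}Fe^{-\ii G}-F\big)-\int_0^1\big(e^{\ii sG}F^{\rm nr}e^{-\ii sG}-F^{\rm nr}\big)ds .
\]
Since $T(N^{-1}-N_+^{-1})\ge N^{1/4}-1$, and $e^{2t}-1\le7t$ on $[0,1]$,
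\[
|F'|_{1/N_+}\le e^{1-N^{1/4}}\eta+14D\delta^{-1}\eta^2 .
\]

Now let $S(\theta)=\diag(e^{\ii m_i\cdot\theta})$. By \eqref{labels}, $|S|_{1/N_+}\le eD$, and $S^*F^{\rm r}S$ does not depend on $\theta$. The conjugation formula therefore holds with
\[
Y=e^{-\ii G}S,\qquad\Lambda_+=\Lambda+\diag(\omega\cdot m_i)+S^*F^{\rm r}S,\qquad F_+=S^*F'S .
\]
Finally, $|Y|_{1/N_+}\le e^2N^{1/4}$, $|F_+|_{1/N_+}\le e^2D^2|F'|_{1/N_+}$ and $D^3\delta^{-1}\le\gamma^{-1}N^{1+3\tau/2}$. The estimates follow for $N_*$ large.
\end{proof}

\subsection{Proof of the reducibility theorem}

\subsubsection{Iterative lemma}

\begin{prop}\label{AR}
There is $\varepsilon_*(\gamma)\in(0,1]$, equal to $1$ if $d=1$, such that the following holds for $|\varepsilon|\le\varepsilon_*$, every $\omega\in\Omega_\gamma$ and every $N\ge1$. There are a smooth unitary family $U(\theta)$, a self-adjoint operator $A'$ and a family $F(\theta)$ with
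\[
U^*\cG U=\omega\cdot L+A'+F(\theta),
\]
and with the following properties.

\textbf{(a)}: $U(\theta)$ and $A'$ preserve $E_N$. On $E_N^\perp$ they coincide with $\Id$ and $A$.

\textbf{(b)}: $\sup_\theta\|F(\theta)\|\le C_pN^{-p}$ for every $p\in\N$.

\textbf{(c)}: $\|\hat U(\ell)\|\le C_pN^{p+1}\langle\ell\rangle^{-p}$ for every $p\in\N$.
\end{prop}

\begin{proof}
\emph{The case $d=1$.} Let $h(\theta)=\Pi_N(A+P(\theta))\Pi_N$ on $E_N$, and let $M(t)$ solve $\ii\dot M=h(\omega t)M$, $M(0)=\Id$. The matrix $M(2\pi/\omega)$ is unitary, so it equals $e^{-2\pi\ii A'/\omega}$ for a Hermitian $A'$ on $E_N$ with $\|A'\|\le\omega$. Then $U(\omega t)=M(t)e^{\ii tA'}$ defines a $2\pi$-periodic unitary family with
\[
\ii\omega\,\partial_\theta U=hU-UA' .
\]
Since $\|\partial_\theta^ph\|\le C_pN$, induction gives $\|\partial_\theta^pU\|\le C_pN^p$. Extend $U$ and $A'$ as in (a). Then (c) holds, and $F=U^*(P-\Pi_NP\Pi_N)U$ satisfies (b) by \textbf{(A2)}.

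\emph{The case $d\ge2$.} Let $N_q=N_0^{(3/2)^q}$ and $J_q=N_q^{1/(8n)}$. By \eqref{count} we can fix $N_0\ge\max\{N_*,4\}$ so large that $\dim E_{J_q}\le N_q^{1/4}$ and $e^{-N_q^{1/4}}\le N_q^{-4b}$ for all $q\ge0$. Put
\[
P_q=\sum_{|\ell|\le J_q}\Pi_{J_q}\hat P(\ell)\Pi_{J_q}e^{\ii\ell\cdot\theta}.
\]
By \textbf{(A2)}, for every $p$,
\begin{equation}\label{Pq}
|P_0|_{1/N_0}\le C|\varepsilon|,\qquad|P-P_q|_0+|P_{q+1}-P_q|_{1/N_{q+1}}\le C_p|\varepsilon|N_{q+1}^{-p}.
\end{equation}
We construct unitary $U_q(\theta)$ and self-adjoint $A_q$, $F_q(\theta)$ that preserve $E_{J_q}$, are equal to $\Id$, $A$, $0$ respectively on $E_{J_q}^\perp$, and satisfy
\begin{equation}\label{ind}
\begin{gathered}
U_q^*(\omega\cdot L+A+P_q)U_q=\omega\cdot L+A_q+F_q,\\
|U_q|_{1/N_q}\le N_q,\qquad\eta_q:=|F_q|_{1/N_q}\le N_q^{-4b}.
\end{gathered}
\end{equation}
For $q=0$ take $U_0=\Id$, $A_0=A$, $F_0=P_0$, with $\varepsilon_*$ small.

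Given step $q$, apply Lemma \ref{step} with $N=N_q$ to the restrictions of $A_q$ and $F_q$ to $E_{J_q}$. Extend $Y,\Lambda_+,F_+$ by $\Id,A,0$ on $E_{J_q}^\perp$, and set
\[
U_{q+1}=U_qY,\qquad A_{q+1}=\Lambda_+,\qquad F_{q+1}=F_++U_{q+1}^*(P_{q+1}-P_q)U_{q+1}.
\]
These operators have the required block form and satisfy the identity in \eqref{ind}. Also $|U_{q+1}|_{1/N_{q+1}}\le N_qN_q^{1/2}=N_{q+1}$. By \eqref{Pq}, for every $p$,
\begin{equation}\label{rec}
\eta_{q+1}\le N_q^b\eta_q\big(\eta_q+e^{-N_q^{1/4}}\big)+C_p|\varepsilon|N_{q+1}^{-p}.
\end{equation}
The first term is at most $2N_q^{-7b}\le\frac12N_{q+1}^{-4b}$. Taking $p=4b$ and $C_{4b}\varepsilon_*\le\frac12$ closes the induction.

No further smallness is needed to improve the decay. Suppose that $\eta_q\le CN_q^{-p}$ for all $q$, with some $p\ge4b$. Then \eqref{rec}, used with a larger exponent, gives
\[
\eta_{q+1}\le C'N_q^{b-2p}\le C'N_{q+1}^{-7p/6}.
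\]
Repeating this argument, we get $\eta_q\le C_pN_q^{-p}$ for every $p$.

If $N<N_0$, take $U=\Id$, $A'=A$, $F=P$. Otherwise choose $q$ with $N_q\le N<N_{q+1}$, and take
\[
U=U_q,\qquad A'=A_q,\qquad F=F_q+U_q^*(P-P_q)U_q .
\]
Then (a) holds because $J_q\le N$, and (b) holds because $N_q\ge N^{2/3}$. Property (c) follows from $\|\hat U(\ell)\|\le Ne^{-|\ell|/N}$.
\end{proof}

\subsubsection{Measure estimates}

\begin{lem}\label{measure}
The set $\cE_\alpha$ is closed, and $\meas(\Omega\setminus\cE_\alpha)\le C\alpha$, where $C$ depends only on $H_0$, $d$ and $\rho$.
\end{lem}

\begin{proof}
By \eqref{weyl}, the rank of $\Gamma_k$ is at most $C|k|^{d+n/\rho}$. We have
\[
\|\cF_k(\omega)-\cF_k(\omega')\|=\|(\omega-\omega')\cdot L\,\Gamma_k\|\le\tfrac14|k|\,|\omega-\omega'| .
\]
By the min-max principle, the ordered eigenvalues $z_i(\omega)$ of $\cF_k(\omega)$ are Lipschitz with constant $|k|/4$. In particular $\cE_\alpha$ is closed. Along any line with direction $k/|k|$, the function $\omega\cdot k-z_i(\omega)+z_j(\omega)$ increases with slope at least $|k|/2$. By Fubini's theorem, its modulus is less than $\alpha|k|^{-\tau_1}$ on a subset of $\Omega$ of measure at most $C\alpha|k|^{-\tau_1-1}$. Summing over $i,j,k$ gives
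\[
\meas(\Omega\setminus\cE_\alpha)\le C\alpha\sum_{k\ne0}|k|^{2d+2n/\rho-\tau_1-1}=C\alpha\sum_{k\ne0}|k|^{-d-1}.\qedhere
\]
\end{proof}

The next lemma connects the matrices $\cF_k$ with $\cG$.

\begin{lem}\label{transfer}
For every integer $s\ge s_0$ there is $C_s$ with the following property. Let $f\in X^\infty$, $\|f\|=1$, $\mu\in\R$ and $k\ne0$. If $\zeta:=C_s|k|^{s_0-s}\|f\|_{X^s}\le\frac12$, then
\[
\dist\big(\mu-c_0,\spec\cF_k(\omega)\big)\le2\|(\cG-\mu)f\|+2\zeta .
\]
\end{lem}

\begin{proof}
Let $g=\Phi f$. By Remark \ref{remX}, $\|g\|_{X^s}\le C\|f\|_{X^s}$. By the definition of $\Gamma_k$, $\|(1-\Gamma_k)g\|_{X^{s_0}}\le(|k|/4)^{s_0-s}\|g\|_{X^s}$. So for a suitable $C_s$, both $\|(1-\Gamma_k)g\|$ and $\|\cF(1-\Gamma_k)g\|$ are at most $\zeta$. Thus $\|\Gamma_kg\|\ge\frac12$. By \eqref{G}, the vector
\[
(\cF_k+c_0-\mu)\Gamma_kg=\Gamma_k\Phi(\cG-\mu)f-\Gamma_k\cF(1-\Gamma_k)g
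\]
has norm at most $\|(\cG-\mu)f\|+\zeta$. Since $\cF_k$ is Hermitian, the claim follows.
\end{proof}

\subsubsection{Localization}

For the rest of this section let $|\varepsilon|\le\varepsilon_*$, $\omega\in\Omega_\gamma\cap\cE_\alpha$ and $\sigma\in(\rho,1)$. Constants may now depend on $\alpha$ and $\sigma$ as well. For sites $\bx=(\ell,j)$ and $\by=(\ell',j')$ in $\Z^d\times\N$, put
\[
e_\bx=e^{\ii\ell\cdot\theta}e_j,\qquad a_\bx=a_j,\qquad\mathsf d(\bx,\by)=|\ell-\ell'|+|a_j-a_{j'}| .
\]
The $e_\bx$ form an orthonormal basis of $X^0$. By \eqref{count},
\begin{equation}\label{ball}
\#\{\by:\mathsf d(\bx,\by)\le R\}\le CR^{d+n/\sigma}\qquad\text{for }R\ge a_\bx^\sigma .
\end{equation}
The following proposition is the core of the proof. It says that the spectral measures of distant sites are concentrated on disjoint sets.

\begin{prop}\label{key}
If $R:=\mathsf d(\bx,\by)\ge a_\bx^\sigma$, there are disjoint Borel sets $I,I'\subset\R$ such that, for every $p$,
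\[
\|\mathbf 1_{\R\setminus I}(\cG)e_\bx\|+\|\mathbf 1_{\R\setminus I'}(\cG)e_\by\|\le C_pR^{-p}.
\]
The constants $C_p$ do not depend on $\bx$ or $\by$.
\end{prop}

\begin{proof}
For bounded $R$ we can take $I=I'=\emptyset$, so let $R$ be large. By \eqref{cov} we may assume that $\bx=(0,j)$ and $\by=(\ell,j')$. Put $c=(4+8\sqrt d)^{-1}$.

\emph{Case 1: $|\ell|\le cR$.} Then
\[
|\omega\cdot\ell+a_{j'}-a_j|\ge R-(1+2\sqrt d)|\ell|\ge\tfrac34R .
\]
For all $i,p\in\N$, \textbf{(A2)} gives
\[
\|(\cG-a_i)^pe_i\|=\|(\cG-a_i)^{p-1}Pe_i\|\le C_pa_i^{p-1}\|Pe_i\|_{X^{(p-1)s_0}}\le C_p' .
\]
Let $I$ and $I'$ be the intervals of radius $R/4$ centered at $a_j$ and at $a_{j'}+\omega\cdot\ell$. They are disjoint, and the estimate follows from Chebyshev's inequality and \eqref{cov}.

\emph{Case 2: $|\ell|>cR$.} Put $J=2R^{1/\sigma}$, so that $e_j,e_{j'}\in E_J$. Apply Proposition \ref{AR} with
\[
N=J^\rho\le2R^{\rho/\sigma}.
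\]
Since $N\le J$, the operators $U(\theta)$ and $A'$ preserve $E_J$. Let $(v_i)$ be an orthonormal basis of $E_J$ with $A'v_i=a_i'v_i$, and put $f_i(\theta)=U(\theta)v_i$. The functions $e^{\ii m\cdot\theta}f_i$, $m\in\Z^d$, form an orthonormal basis of $L^2(\T^d,E_J)$. By (c), $\|\partial_\theta^\beta U\|\le C_\beta N^{|\beta|+d+2}$. For $v\in E_J$ and $q\ge0$ we have $\|v\|_{\rho q}\le C_qN^q\|v\|$. Together with (b) and Remark \ref{remX}, this gives
\begin{equation}\label{quasi}
\|(\cG-a_i')f_i\|=O(R^{-\infty}),\qquad\|f_i\|_{X^s}\le C_sN^{s+d+2}.
\end{equation}
Let $I$ be the set of points at distance less than $R^{-\tau_1-1}$ from
\[
\{a_i'+\omega\cdot m:\ 1\le i\le\dim E_J,\ |m|\le|\ell|/4\},
\]
and let $I'=I+\omega\cdot\ell$.

Let $v\in E_J$ be a unit vector, regarded as a constant function of $\theta$. Expanding $U(\theta)^*v$ in Fourier series, we get
\[
v=\sum_{i,m}c_{i,m}e^{\ii m\cdot\theta}f_i,\qquad\sum_i|c_{i,m}|^2\le\|\hat U(-m)\|^2 .
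\]
By (c), the part of this sum with $|m|>|\ell|/4$ has norm at most $C_pN^{p+1}R^{d-p}$ for every $p>d$. This is $O(R^{-\infty})$, because $\rho<\sigma$. The number of remaining terms is bounded by a fixed power of $R$. By \eqref{cov} and \eqref{quasi}, each of them satisfies
\[
\|\mathbf 1_{\R\setminus I}(\cG)e^{\ii m\cdot\theta}f_i\|\le R^{\tau_1+1}\|(\cG-a_i')f_i\|=O(R^{-\infty}).
\]
Hence $\|\mathbf 1_{\R\setminus I}(\cG)v\|=O(R^{-\infty})$. Taking $v=e_j$ gives the estimate for $e_\bx$. Taking $v=e_{j'}$ and using \eqref{cov} gives the estimate for $e_\by$.

It remains to show that $I\cap I'=\emptyset$. Otherwise there are $i,i'$ and $k=\ell+m'-m$, with $|m|,|m'|\le|\ell|/4$, such that
\[
|a_i'-a_{i'}'-\omega\cdot k|<2R^{-\tau_1-1},\qquad cR/2\le|k|\le2R .
\]
By \eqref{quasi}, $|k|^{s_0-s}\|f_i\|_{X^s}\le C_sR^{s_0+d+2-s(1-\rho/\sigma)}$, and likewise for $f_{i'}$. Fix $s$ so large that this exponent is at most $-\tau_1-2$. Lemma \ref{transfer} then gives $z,z'\in\spec\cF_k(\omega)$ within $CR^{-\tau_1-2}$ of $a_i'-c_0$ and $a_{i'}'-c_0$, respectively. By \eqref{Ealpha},
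\[
\alpha(2R)^{-\tau_1}\le|z-z'-\omega\cdot k|\le CR^{-\tau_1-1},
\]
which is false for large $R$.
\end{proof}

\begin{cor}\label{pp}
The operator $\cG$ has pure point spectrum. Every normalized eigenfunction $\psi$ satisfies, for all $p$,
\begin{equation}\label{two}
\min\big\{|\langle\psi,e_\bx\rangle|,|\langle\psi,e_\by\rangle|\big\}\le C_p\,\mathsf d(\bx,\by)^{-p}\quad\text{if }\mathsf d(\bx,\by)\ge a_\bx^\sigma,
\end{equation}
with $C_p$ independent of $\psi$.
\end{cor}

\begin{proof}
Since $\mathbf 1_I(\cG)\mathbf 1_{I'}(\cG)=0$, Proposition \ref{key} gives
\[
\sup_{t\in\R}|\langle e^{-\ii t\cG}e_\bx,e_\by\rangle|\le C_p\,\mathsf d(\bx,\by)^{-p}\quad\text{if }\mathsf d(\bx,\by)\ge a_\bx^\sigma .
\]
By \eqref{ball}, the orbit of $e_\bx$ under $e^{-\ii t\cG}$ is precompact. So is the orbit of the component of $e_\bx$ in the continuous subspace of $\cG$. By Wiener's theorem the latter orbit tends weakly to zero along some sequence of times. By precompactness it tends to zero in norm along this sequence, so the component vanishes. Thus the spectrum is pure point.

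The eigenvalue of $\psi$ lies outside $I$ or outside $I'$. In the first case $|\langle\psi,e_\bx\rangle|\le\|\mathbf 1_{\R\setminus I}(\cG)e_\bx\|$, and the second case is symmetric. This proves \eqref{two}.
\end{proof}

\subsubsection{Construction of the transformation}

\begin{proof}[Proof of Theorem \ref{red}]
\emph{Step 1: choice of eigenfunctions.} By \eqref{cov} and \eqref{dioph}, $\Z^d$ acts freely on the set of eigenvalues of $\cG$ by $\mu\mapsto\mu+\omega\cdot k$. Choose one eigenvalue in each orbit, and an orthonormal basis of its eigenspace. By Corollary \ref{pp} we obtain a countable family of eigenfunctions $(\psi_j)$ such that
\begin{equation}\label{onb}
\{e^{\ii k\cdot\theta}\psi_j\}_{k,j}\ \text{ is an orthonormal basis of }X^0 .
\end{equation}
This remains true if each $\psi_j$ is multiplied by a character of $\T^d$. So we may assume that $\max_\by|\langle\psi_j,e_\by\rangle|$ is attained at a site $\bx_j$ whose first component is $0$. Put $w_j=a_{\bx_j}$, and let $\tilde\mu_j$ be the eigenvalue of $\psi_j$. These choices do not depend on $\sigma$. By \eqref{two} with $\bx=\bx_j$,
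\begin{equation}\label{loc}
|\langle\hat\psi_j(\ell),e_i\rangle|\le C_p\big(|\ell|+|a_i-w_j|\big)^{-p}\quad\text{if }|\ell|+|a_i-w_j|\ge w_j^\sigma .
\end{equation}
In particular $\psi_j\in X^\infty$. If $|a_i-w_j|\ge w_j^\sigma$, then $a_i+w_j\le3|a_i-w_j|^{1/\sigma}$. Summing \eqref{loc} over $\ell$, we therefore get
\begin{equation}\label{point}
\sup_\theta|\langle\psi_j(\theta),e_i\rangle|\le C_p(a_i+w_j)^{-p}\quad\text{if }|a_i-w_j|\ge w_j^\sigma .
\end{equation}

\emph{Step 2: $(\psi_j(\theta))_j$ is an orthonormal basis for every $\theta$.} By \eqref{onb}, the continuous function $\langle\psi_j(\theta),\psi_{j'}(\theta)\rangle$ has the same Fourier coefficients as the constant $\delta_{jj'}$. This gives orthonormality.

If $J$ is large and $w_j\le J$, then $\|\Pi_{2J}\psi_j(0)\|^2\ge\frac12$ by \eqref{point} and \eqref{count}. By Bessel's inequality, $\sum_j\|\Pi_{2J}\psi_j(0)\|^2\le\dim E_{2J}$. Hence
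\begin{equation}\label{countw}
\#\{j:w_j\le J\}\le CJ^n .
\end{equation}
By \eqref{point} and \eqref{countw}, for each $i$ the series $\sum_j|\langle e_i,\psi_j(\theta)\rangle|^2$ converges uniformly. Its sum is continuous and at most $1$, and it has mean value $1$ by \eqref{onb}. So it equals $1$ everywhere, which gives completeness.

We can now index the family by $j\in\N$ so that $w_1\le w_2\le\cdots$. The formula $\Psi(\theta)e_j=\psi_j(\theta)$ defines a strongly continuous unitary family.

\emph{Step 3: comparison of $w_j$ with $a_j$.} Let $J\ge J_*$, with $J_*$ a large constant, and put $J'=J+2J^\sigma\le2J$. Consider the pairs $(i,j)$ for which one of $a_i,w_j$ is at most $J$ and the other exceeds $J'$. They satisfy $|a_i-w_j|\ge w_j^\sigma$. This is clear if $w_j\le J$. If $w_j>J'$, it follows from $w_j-w_j^\sigma\ge J'-(J')^\sigma\ge J$. By \eqref{point}, \eqref{count} and \eqref{countw}, the sum of $|\langle\psi_j(0),e_i\rangle|^2$ over these pairs is less than $1$ when $J_*$ is large.

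Consequently $\Pi_{J'}$ is injective on $\mathrm{span}\{\psi_j(0):w_j\le J\}$. By completeness, the orthogonal projection onto $\mathrm{span}\{\psi_j(0):w_j\le J'\}$ is likewise injective on $E_J$. Therefore
\[
\#\{j:w_j\le J\}\le\#\{j:a_j\le J'\},\qquad\#\{j:a_j\le J\}\le\#\{j:w_j\le J'\}.
\]
Taking $J=\max\{w_j,J_*\}$ in the first inequality and $J=\max\{a_j,J_*\}$ in the second, we find $a_j\le w_j+Cw_j^\sigma$ and $w_j\le a_j+Ca_j^\sigma$. Hence
\begin{equation}\label{match}
w_j\le Ca_j,\qquad|w_j-a_j|\le Ca_j^\sigma .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{loc} and \eqref{match}, $\Psi$ satisfies \eqref{offdiag} for a large $C_*$. So $\Psi^{\pm1}$ are of type $\sigma$ by Lemma \ref{bounded}. Finally,
\[
\tilde\mu_j-w_j=\sum_{\ell,i}(\omega\cdot\ell+a_i-w_j)|\langle\hat\psi_j(\ell),e_i\rangle|^2+\langle P\psi_j,\psi_j\rangle .
\]
The terms with $|\ell|+|a_i-w_j|<w_j^\sigma$ contribute at most $Cw_j^\sigma$. The other terms contribute $O(1)$ by \eqref{loc} and \eqref{ball}, and $P$ is bounded. With \eqref{match} this gives $|\tilde\mu_j-a_j|\le Ca_j^\sigma$.
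\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{THM1}]
Let $|\varepsilon|\le\varepsilon_*(\gamma)$. By Lemma \ref{measure}, almost every $\omega\in\Omega_\gamma$ belongs to $\cE_\alpha$ for some $\alpha>0$. Fix such an $\omega$, and let $\Psi$ and $\tilde\mu_j$ be given by Theorem \ref{red}. Let $\Theta$ be the unitary operator with $\Theta\varphi_j=e_j$. By admissibility and \eqref{count}, $\Theta^{\pm1}$ are bounded on every $\HH^r$. Put
\[
\cU(\theta)=\Phi(\theta)\Psi(\theta)\Theta,\qquad\mu_j=\tilde\mu_j-c_0 .
\]
Then $\cU^{\pm1}$ are of type $\sigma$ for every $\sigma\in(\rho,1)$, and the bound on $\mu_j-\lambda_j$ follows from \textbf{(A1)}. By \eqref{G}, $\cU\varphi_j\in X^\infty$ satisfies $\cF(\cU\varphi_j)=\mu_j\cU\varphi_j$. This means that $e^{-\ii\mu_jt}\cU(\omega t)\varphi_j$ solves \eqref{eq1}. By \textbf{(P4)}, the unitary operators $\cS(t)\cU(0)$ and $\cU(\omega t)e^{-\ii t\mathbf H^\infty}$ agree on every $\varphi_j$. This proves \eqref{floq} and part I.

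If $d=1$, then $\varepsilon_*=1$ for every $\gamma$ and every $\cW$. Apply part I to the perturbation $\varepsilon\cW$ with coupling constant $1$, and let $\gamma\to0$ along a sequence. This proves part II.
\end{proof}

The mechanism behind Theorem \ref{THM2} is known: an attracting orbit of a resonant transport equation produces exponential growth, see for instance \cite{RR,Rot}. What we add is that a single symbol of order one can contain, in different ranges of $\xi$, a resonant transport equation for every pair $(\varepsilon,\omega)$.

\begin{proof}[Proof of Theorem \ref{THM2}]
\emph{Step 1: the operator.} Let $(c_j,k_j,l_j)_{j\ge1}$ be a sequence in which every element of $(\mathbb Q\cap[-1,1])\times\N\times\N$ occurs infinitely often. The functions
\[
g_j(\theta,x)=c_j+e^{-k_j-l_j}\sin(k_jx-l_j\theta_1)
\]
form a bounded subset of $C^\infty(\T^d\times\T)$. Take a smooth $\zeta:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
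\[
\chi_j(\xi)=\zeta(\log\xi-j^2)\,\zeta\big((j+1)^2-\log\xi\big)\quad\text{for }\xi>0,
\]
and $\chi_j(\xi)=0$ for $\xi\le0$. At each $\xi$ at most one $\chi_j$ is non-zero, and $\chi_j=1$ on $[e^{j^2+1},e^{j^2+2j}]$. Also $|\partial_\xi^p\chi_j|\le C_p\langle\xi\rangle^{-p}$ uniformly in $j$. So $\sum_jg_j(\theta,x)\xi\chi_j(\xi)$ is a symbol of order one, smooth in $\theta$. With $D_x=-\ii\partial_x$, define
\[
\mathcal V(\theta)=\sum_jg_j(\theta,x)D_x\chi_j(D_x),\qquad\cW=\tfrac12(\mathcal V+\mathcal V^*)\in C^\infty(\T^d,OPS^1).
\]

\emph{Step 2: a resonant transport equation.} Fix $\varepsilon\ne0$ and $\omega\in\Omega$. Choose $k,l\in\N$ with $|l\omega_1/k-1|<|\varepsilon|$, and then $c\in\mathbb Q\cap[-1,1]$ with
\begin{equation}\label{tongue}
|1+\varepsilon c-l\omega_1/k|<|\varepsilon|e^{-k-l}.
\end{equation}
From now on $j\to\infty$ along the indices with $(c_j,k_j,l_j)=(c,k,l)$. We write $g$ for the common function $g_j(\omega t,x)$, and put $v=1+\varepsilon g$. In the variable $z=x-l\omega_1t/k$, the equation $\dot x=v(t,x)$ becomes
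\[
\dot z=1+\varepsilon c-l\omega_1/k+\varepsilon e^{-k-l}\sin kz .
\]
By \eqref{tongue}, the right-hand side has a zero $z_0$ with derivative $-c_*<0$. Let $y(t,\cdot)$ be the inverse of the flow of $\dot x=v(t,x)$ from time $0$ to time $t$. Then $\partial_xy>0$, and $\partial_xy(t,x)=e^{c_*t}$ at the point where $y(t,x)=z_0$. For $f\in C^\infty(\T)$ with $\|f\|=1$ and $N=\lceil e^{j^2+j}\rceil$, the function
\[
u_N(t,x)=(\partial_xy)^{1/2}f(y)e^{\ii Ny}
\]
has norm $1$ in $L^2(\T)$ and solves $\ii\partial_tu_N=\frac12(vD_x+D_xv)u_N$.

\emph{Step 3: $u_N$ is an approximate solution of \eqref{eq1}.} Fix $t_0>0$, and take $K\ge1$ with $K^{-1}\le\partial_xy\le K$ for $0\le t\le t_0$. Let $\mathcal I_N=[N/(2K),2KN]$. For $\xi\notin\mathcal I_N$ we have $|N\partial_xy-\xi|\ge C^{-1}(N+|\xi|)$. Repeated integration by parts gives
\begin{equation}\label{nonstat}
\Big|\int_\T h\,u_Ne^{-\ii\xi x}dx\Big|\le C_p(N+|\xi|)^{-p},\qquad\xi\in\Z\setminus\mathcal I_N,
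\end{equation}
uniformly for $t\in[0,t_0]$ and for $h$ in a bounded subset of $C^\infty(\T)$.

For large $j$ we have $\chi_j=1$ on $\mathcal I_N$. Then the first order operator $\mathcal V-gD_x$ annihilates the modes in $\mathcal I_N$, so $\|(\mathcal V-gD_x)u_N\|=O(N^{-\infty})$ by \eqref{nonstat}. The Fourier coefficients of $\mathcal V^*u_N=\sum_iD_x\chi_i(D_x)(g_iu_N)$ and of $D_x(gu_N)$ agree on $\mathcal I_N$. Outside $\mathcal I_N$ both are controlled by \eqref{nonstat} with $h=g_i$. So $\|\mathcal V^*u_N-D_x(gu_N)\|=O(N^{-\infty})$. In the same way $\|(H_0-D_x)u_N\|=O(N^{-1})$. Thus $u_N$ solves \eqref{eq1} on $[0,t_0]$ up to an error $O(N^{-1})$ in $L^2$. By Duhamel's formula and unitarity,
\begin{equation}\label{duh}
\|\cS(t_0)u_N(0)-u_N(t_0)\|\to0 .
\end{equation}

\emph{Step 4: growth.} Let $0<q<e^{c_*t_0}$. Choose $f$ supported so close to $z_0$ that $\partial_xy(t_0,\cdot)>q$ on the support of $f(y(t_0,\cdot))$. Integrating by parts as before, we see that the part of $u_N(t_0)$ with frequencies $\xi\le qN$ tends to $0$ in $L^2$. By \eqref{duh},
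\[
\liminf N^{-r}\|\cS(t_0)u_N(0)\|_r\ge q^r .
\]
On the other hand $u_N(0)=fe^{\ii Nx}$, so $N^{-r}\|u_N(0)\|_r\to1$. Letting $q\to e^{c_*t_0}$ gives $\|\cS(t_0)\|_{\cL(\HH^r)}\ge e^{c_*rt_0}$. Unbounded solutions then exist by the uniform boundedness principle.
\end{proof}

\section{Appendix A}

Here we prove Theorem \ref{THM3}. The proof of Theorem \ref{THM1} used the geometry only through \eqref{weyl} and \textbf{(P1)}--\textbf{(P4)}, so it is enough to describe their counterparts.

\textbf{The function spaces.} Let $H_0=-\Delta+\sum_j\nu_j^2x_j^2$ on $L^2(\R^n)$, and define $\HH^r$ by the norm $\|(1+H_0)^ru\|$. The eigenvalues of $H_0$ are $\sum_j\nu_j(2k_j+1)$ with integers $k_j\ge0$, so \eqref{weyl} holds. Let $OPS^m$ consist of the Weyl quantizations of the symbols with
\[
|\partial_{x,\xi}^\beta a|\le C_\beta(1+|x|^2+|\xi|^2)^{m-|\beta|/2}.
\]
Then $H_0\in OPS^1$. Properties \textbf{(P1)} and \textbf{(P2)} hold by \cite[Chapter IV]{Shu}, and \textbf{(P4)} holds by \cite{MR}; see also \cite{BGMR2}.

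\textbf{The reduction of the order.} The operators
\[
\cK_j=\frac1{2\nu_j}\big(-\partial_{x_j}^2+\nu_j^2x_j^2\big)-\frac12,\qquad1\le j\le n,
\]
commute and have integer spectrum. Put $\cK=2\sum_j\nu_j\cK_j$, so that $H_0-\cK$ is a constant. For $\kappa\in\T^n$, conjugation by $e^{\ii\sum_j\kappa_j\cK_j}$ acts on Weyl symbols by composition with a linear symplectic map that is smooth in $\kappa$. It therefore maps $OPS^m$ continuously into $C^\infty(\T^n,OPS^m)$. This replaces \textbf{(P3)}. Take $\tau=d+n+1$ and
\begin{equation}\label{dioph2}
\Omega_\gamma=\Big\{\omega\in\Omega:\ |\omega\cdot\ell+2\nu\cdot k|\ge\frac\gamma{(|\ell|+|k|)^\tau}\quad\forall\,\ell\in\Z^d\setminus\{0\},\ k\in\Z^n\Big\}.
\end{equation}
Since only $\ell\ne0$ occurs, $\meas(\Omega\setminus\Omega_\gamma)\le C\gamma$ for every $\nu$. In Lemma \ref{hom} we now expand over $(\ell,k)\in\Z^{d+n}$. We have $[\cK,X_{\ell,k}]=2(\nu\cdot k)X_{\ell,k}$, and the divisors become $\omega\cdot\ell+2\nu\cdot k$ with $\ell\ne0$. So the lemma remains valid.

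\textbf{The KAM reducibility.} Theorem \ref{reg}, Section 5 and the proof of Theorem \ref{THM1} need no change, since none of them uses gaps in the spectrum of $H_0$. This proves Theorem \ref{THM3}. \qed

\section{Appendix B}

\begin{lem}\label{flow}
Let $B\in\cA^\rho$ be symmetric, with $0<\rho<1$. Then $e^{\ii sB(\theta)}$ is of type $\rho$, uniformly for $|s|\le1$ and for $B$ in a bounded subset of $\cA^\rho$.
\end{lem}

\begin{proof}
This is standard, see \cite[Lemma A.1]{BLM}. The bound for $\beta=0$ is \textbf{(P4)}. On $\HH^\infty$ we have
\[
e^{\ii sB(\theta')}-e^{\ii sB(\theta)}=\ii\int_0^se^{\ii(s-s')B(\theta')}\big(B(\theta')-B(\theta)\big)e^{\ii s'B(\theta)}ds' .
\]
This gives continuity in $\theta$, and then differentiability, with
\[
\partial_{\theta_i}e^{\ii sB}=\ii\int_0^se^{\ii(s-s')B}(\partial_{\theta_i}B)e^{\ii s'B}ds' .
\]
By induction, $\partial_\theta^\beta e^{\ii sB}$ is a finite sum of iterated integrals of products of exponentials and of at most $|\beta|$ derivatives of $B$. Each derivative of $B$ has order $\rho$, and the bound follows.
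\end{proof}

\begin{lem}\label{adm}
Let $Z$ range over a bounded set of symmetric operators in $OPS^\rho$, with $0<\rho<1$. There is $c_0$ such that $A=H_0+Z+c_0$ is admissible with uniform constants. Its eigenvalues satisfy $|a_j-\lambda_j|\le C(1+\lambda_j)^\rho$.
\end{lem}

\begin{proof}
By \textbf{(P1)} and interpolation, for $r\ge0$,
\begin{equation}\label{relb}
\|Zu\|_r\le C_r\|u\|_{r+\rho}\le\tfrac12\|u\|_{r+1}+C_r'\|u\| .
\end{equation}
By the Kato--Rellich theorem, $H_0+Z$ is self-adjoint on $\HH^1$ and uniformly bounded below. Choose $c_0$ so that $A\ge1$.

Let $q\in\N$, and suppose that $u$ and $Au$ lie in $\HH^q$. Each use of the identity $H_0u=Au-Zu-c_0u$ gains $1-\rho$ derivatives, until we reach $u\in\HH^{q+1}$. Then \eqref{relb} gives $\|u\|_{q+1}\le C(\|Au\|_q+\|u\|)$. By induction, the domain of $A^q$ is $\HH^q$, with equivalent norms. Interpolation and duality extend this to all real exponents.

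For $t>0$ and $x\ge0$ we have $x^\rho\le t^\rho+t^{\rho-1}x$. Hence, as quadratic forms,
\[
\pm Z\le C(1+H_0)^\rho\le Ct^\rho+Ct^{\rho-1}(1+H_0).
\]
Take $t=\max\{1+\lambda_j,(2C)^{1/(1-\rho)}\}$, so that $Ct^{\rho-1}\le\frac12$. The min-max principle gives $|a_j-c_0-\lambda_j|\le2Ct^\rho$.
\end{proof}

\end{document}
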